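# A Short Proof of Hardness for Temporal Separators on Graphs of Pathwidth Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(s,z,\ell)$-Temporal Separator problem asks for a smallest set of vertices that meets every temporal path from $s$ to $z$ of travelling time at most $\ell$. Dondi and Lafond proved that it is NP-complete even if $\ell=1$, the underlying graph has pathwidth at most four, and every edge has a single timestamp. We give a simpler proof of this theorem, with all three restrictions. It is a reduction from 3-SAT with one gadget, a path on five vertices for each clause. We also give a short, independent proof of their complementary result that pathwidth three is solvable in polynomial time.

## 1 Introduction

One way to measure the robustness of a network is to count how many vertices must fail before a source $s$ is cut off from a target $z$. When connections follow a timetable, the network is modeled by a temporal graph, and only paths that respect time have to be cut. Finding a minimum separator then becomes NP-hard [8, 9].

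Harutyunyan, Koupayi and Pankratov [7] introduced $(s,z,\ell)$-Temporal Separator, in which only the paths that meet a deadline $\ell$ have to be cut. They solved it in polynomial time when removing $s$ and $z$ leaves a tree, and left the case of bounded pathwidth open. Dondi and Lafond [3] settled that case. Their main theorem states that the problem is NP-complete for pathwidth at most $4$, even with $\ell=1$ and one timestamp per edge. They also gave a polynomial-time algorithm for pathwidth at most $3$.

The hardness proof of [3] is the only earlier one we know of. It reduces from Multicolored Independent Set in two phases, joined at a hub vertex $r$. In the first phase, each color class has a gadget, and a dedicated family of long paths forces a vertex to be chosen in it. In the second phase, each edge has a gadget of a different kind, which checks the choices.

In Section 3 we replace this construction by a single gadget on five vertices. Two observations make this possible.

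- *Counting forces a choice.* Two deletions cannot cut three disjoint paths, so one literal of each clause survives. The long paths are not needed.
- *The hub checks the choices by itself.* Positive literals join $s$ to $r$ and negative literals join $r$ to $z$, so two contradictory survivors form a path from $s$ to $z$. The second phase is not needed.

The gadget is itself a path, so the path decomposition takes one line. The only result the hardness proof relies on is the NP-completeness of 3-SAT.

We keep two ideas from [3]: the hub that lies in every bag, and a budget that is used up by short disjoint paths, which protects the hub. Deleting two out of three literals per clause follows the textbook reduction from 3-SAT to Vertex Cover [4]. Disjoint five-vertex paths with one additional vertex also appear in a hardness result of Gima et al. [6] for the static problem Hitting Geodesic Intervals. We do not use that result.

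Section 2 contains the definitions. The hardness result is Theorem 3, and the rest of Section 3 treats pathwidth $3$.

## 2 Preliminaries

A *temporal graph* $G=(V,E,\tau)$ has a vertex set $V$ and a set $E$ of undirected *temporal edges* $(u,v,t)$, where $t\in\{1,\dots,\tau\}$ is the *timestamp*. We put $n=|V|$ and $m=|E|$, and take $E$ to be listed in order of time. Forgetting the timestamps gives the *underlying graph*.

A *temporal path* is a path formed by temporal edges whose timestamps do not decrease. If its first and last timestamps are $t$ and $t'$, its *travelling time* is $t'-t+1$. Two vertices $s$ and $z$ are distinguished, and an *$\ell$-temporal path* will always mean a temporal path from $s$ to $z$ of travelling time at most $\ell$. Thus a $1$-temporal path is an $s$–$z$ path whose edges all have the same timestamp.

An *$(s,z,\ell)$-temporal separator*, or *separator* for short, is a subset of $V\setminus\{s,z\}$ that meets every $\ell$-temporal path. We assume that $s$ and $z$ are not adjacent, since otherwise no separator exists.

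**Problem 1** ($(s,z,\ell)$-Temporal Separator).
**Input:** A temporal graph $G$, vertices $s,z$, and a deadline $\ell$.
**Output:** A separator of minimum size.

The decision version asks whether there is a separator within a given budget. It is in NP, because the following standard *path test* decides in time $O(nm)$ whether an $\ell$-temporal path exists. Scan the timestamps that occur, and maintain the latest time $\delta(v)$ at which one can leave $s$ and have reached $v$ by now (initially $-\infty$). At time $t$, set $\delta(s)=t$ and propagate maxima along the edges of time $t$ for $n$ rounds. Answer yes if $\delta(z)>t-\ell$ after some step $t$.

## 3 Graphs of bounded pathwidth

A *path decomposition* of a graph is a sequence of vertex sets, called *bags*, such that each edge lies inside some bag and each vertex occurs in a nonempty run of consecutive bags. Its *width* is the largest bag size minus one. The *pathwidth* of a temporal graph is the least width of a path decomposition of its underlying graph.

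We reduce from 3-SAT, which is NP-complete [4]. The input is a formula $\varphi$ with variables $x_1,\dots,x_h$ and $k$ clauses of three literals each, and the question is whether $\varphi$ is satisfiable. We build a temporal graph $H$ consisting of three vertices $s,z,r$ and one gadget per clause, and we set $\ell=1$.

**Clause gadgets.** Consider a clause $\lambda_1\vee\lambda_2\vee\lambda_3$. Let $t_j$ be the index of the variable of $\lambda_j$, and put
$$
(p_j,q_j)=\begin{cases}(s,z)&\text{if $\lambda_j$ is positive,}\\ (z,s)&\text{if $\lambda_j$ is negative.}\end{cases}
$$
Add five new vertices $a,b,c,d,e$ and the following five paths (see Figure 1). All edges of a path receive the timestamp shown.

| Path | Vertices, in order | Timestamp |
|---|---|---|
| guard $Q_1$ | $p_2,\ a,\ b,\ c,\ q_2$ | $h+1$ |
| guard $Q_2$ | $p_3,\ d,\ e,\ q_3$ | $h+1$ |
| literal path $L_1$ of $\lambda_1$ | $p_1,\ b,\ r$ | $t_1$ |
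| literal path $L_2$ of $\lambda_2$ | $p_2,\ c,\ d,\ r$ | $t_2$ |
| literal path $L_3$ of $\lambda_3$ | $p_3,\ e,\ r$ | $t_3$ |

```
        Q1           Q2
    +---------+    +----+
    a -- b -- c -- d -- e
        +-+   +----+   +-+
        L1      L2     L3
```

*Figure 1. The inner vertices of the two guards (above) and of the three literal paths (below).*

**Lemma 1.** *The graph $H$ has pathwidth at most $4$, and each of its edges has one timestamp.*

*Proof.* Deleting $s,z,r$ leaves $k$ disjoint paths $a,b,c,d,e$. List their vertices, one path after another, as $w_1,\dots,w_{5k}$. The bags $\{s,z,r,w_i,w_{i+1}\}$, for $1\le i<5k$, form a path decomposition of width $4$.

Different gadgets share no edge. Within a gadget, the guards use the edges $p_2a,\ ab,\ bc,\ cq_2,\ p_3d,\ de,\ eq_3$, and the literal paths use $p_1b,\ br,\ p_2c,\ cd,\ dr,\ p_3e,\ er$. These fourteen edges are distinct, because $p_j\ne q_j$. ∎

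**Lemma 2.** *The formula $\varphi$ is satisfiable if and only if $H$ has an $(s,z,1)$-temporal separator of size at most $2k$.*

*Proof.* The edges of time $h+1$ form the $2k$ guards, which are internally disjoint $s$–$z$ paths. The edges of time $i\le h$ form the literal paths of $x_i$, which join $s$ to $r$, and those of $\neg x_i$, which join $r$ to $z$. These are also internally disjoint. So the $1$-temporal paths of $H$ are exactly

1. the guards, and
2. the concatenations of a literal path of some $x_i$ with a literal path of $\neg x_i$.

Suppose that an assignment satisfies $\varphi$. In each clause pick a true literal $\lambda_j$, and delete
$$
\{c,e\}\ \text{ if } j=1,\qquad \{b,e\}\ \text{ if } j=2,\qquad \{b,d\}\ \text{ if } j=3 .
$$
This pair meets both guards and both literal paths other than $L_j$. Hence no guard survives, and only paths of true literals survive. As $x_i$ and $\neg x_i$ are never both true, the $2k$ deleted vertices form a separator.

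Conversely, let $S$ be a separator of size at most $2k$. It meets the $2k$ internally disjoint guards, so it consists of exactly one inner vertex of each. Thus $r\notin S$, and $S$ has exactly two vertices in each gadget. Two vertices other than $s,z,r$ cannot meet all of $L_1,L_2,L_3$, so in each clause we can pick a literal whose path avoids $S$. No two picked literals are complementary, since their paths would form a $1$-temporal path avoiding $S$. We can therefore make all picked literals true, and this satisfies $\varphi$. ∎

The graph $H$ can be built in polynomial time, and the problem is in NP. Lemmas 1 and 2 thus give the main theorem of [3].

**Theorem 3.** *$(s,z,\ell)$-Temporal Separator is NP-complete on instances in which, simultaneously, $\ell=1$, the pathwidth is at most $4$, and every edge has exactly one timestamp.*

### Graphs of pathwidth 3

We now reprove that the bound $4$ is best possible, unless $\mathrm{P}=\mathrm{NP}$. Here $\ell$ is arbitrary, and edges may have several timestamps. They may also be directed, in which case the path test respects their directions.

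The plan is that of [3]: guess at most one deletion at each end of the decomposition, and treat the middle greedily. We show that the middle is an instance of hitting subtrees of a forest, for which the greedy algorithm is classical (cf. [5]). This avoids the reduction rules, the extremal choice of decomposition and the lexicographic exchange argument of [3].

For graphs of pathwidth at most $3$, a path decomposition $X_1,X_2,\dots$ of width at most $3$ can be computed in linear time [1, 2]. Fix any such decomposition. It follows from the definition that

$(*)$ the bags meeting a connected set of vertices are consecutive.

Suppose first that no bag contains both $s$ and $z$. We may assume that the bags of $s$ come first. Let $X$ be the last of them. For every $s$–$z$ path $P$, the path $P-s$ meets a bag of $s$ and a bag of $z$, so it meets $X$ by $(*)$. Hence $X\setminus\{s\}$ is a separator of size at most $3$, and we find a minimum separator by trying all $O(n^3)$ sets of at most three vertices.

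From now on, let $X_f,\dots,X_g$ be the bags containing both $s$ and $z$. Partition $V\setminus\{s,z\}$ into the set $B$ of vertices that occur in one of these bags, the set $A$ of those that occur only earlier, and the set $C$ of those that occur only later.

A vertex of $B$ that occurs before $X_f$ lies in $X_f$, and one that occurs after $X_g$ lies in $X_g$. So every bag has at most two vertices of $B$. Let $F$ be the graph on $B$ in which two vertices are adjacent when they share a bag. Then $F$ has pathwidth at most $1$, and is therefore a forest. The *trace* of a path is its set of vertices in $B$.

**Lemma 4.** *Let $P$ be an $s$–$z$ path of the underlying graph. If $P$ meets $A$, then it meets $X_f\cap B$, and if it meets $C$, then it meets $X_g\cap B$. Moreover, its trace is nonempty and connected in $F$.*

*Proof.* One of $s,z$ occurs in no bag before $X_f$, so its neighbor on $P$ occurs in $X_f$ or later. If $P$ meets $A$, then $(*)$, applied to the inner vertices of $P$, puts one of them in $X_f$. The case of $C$ is symmetric. As $P$ has an inner vertex, its trace is nonempty.

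Let $u,v$ be successive vertices of the trace along $P$. If they are adjacent on $P$, they share a bag. Otherwise the vertices between them lie all in $A$ or all in $C$, since no edge joins $A$ to $C$. Then $u,v\in X_f$ or $u,v\in X_g$. In every case $uv$ is an edge of $F$. ∎

**Lemma 5.** *Given $D\subseteq A\cup C$, a smallest $S\subseteq B$ such that $D\cup S$ is a separator can be found with at most $n$ path tests.*

*Proof.* Root each tree of $F$, and let $F_v$ consist of $v$ and its descendants. Start with $S=\emptyset$ and process the vertices of $F$, children before parents. At $v$, test whether
$$G-\bigl(D\cup S\cup(B\setminus F_v)\bigr)$$
has an $\ell$-temporal path. If so, call one such path $P_v$ and add $v$ to $S$.

We claim that after this step, $S$ meets every $\ell$-temporal path of $G-D$ whose trace lies in $F_v$. By Lemma 4, such a trace either contains $v$ or lies in $F_u$ for a child $u$ of $v$. In the latter case it has already been met, by induction. So all the paths still to be met contain $v$, which proves the claim and shows that $P_v$ contains $v$. Applying the claim to the roots shows that $D\cup S$ ends up as a separator.

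Now let $u$ be added to $S$ before $v$, and suppose that the traces of $P_u$ and $P_v$ share a vertex $w$. Then $w\in F_u\cap F_v$, so $u$ lies on the path of $F$ from $w$ to $v$. The trace of $P_v$ is connected and contains $w$ and $v$, so it contains $u$. This is impossible, as $u$ was already in $S$ when $P_v$ was found. The $|S|$ paths $P_v$ thus avoid $D$ and have disjoint traces, and no smaller subset of $B$ meets them all. ∎

**Theorem 6.** *On temporal graphs of pathwidth at most $3$, a minimum $(s,z,\ell)$-temporal separator can be computed in time $O(n^4m)$.*

*Proof.* The case in which no bag contains both $s$ and $z$ was handled above. In the other case, take a minimum separator. If it has two or more vertices in $A$, replace them by $X_f\cap B$. This does not increase its size, and it remains a separator by Lemma 4. Do the same for $C$, using $X_g\cap B$.

It therefore suffices to apply Lemma 5 to the $O(n^2)$ sets $D\subseteq A\cup C$ with at most one vertex in each of $A$ and $C$, and to keep the smallest $D\cup S$. In both cases we make $O(n^3)$ path tests, each taking time $O(nm)$. ∎

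**Conclusion.** The two proofs show what changes between pathwidth three and four. For pathwidth three, apart from a bounded number of guessed deletions, the task is to hit subtrees of a forest. Pathwidth four leaves room for one hub that joins paths of a forest in pairs, and this is already enough to express 3-SAT.
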